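# On generically finite pluricanonical maps for threefolds of general type

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $X$ be a minimal 3-fold of general type over $\mathbb C$: it is projective with $\mathbb Q$-factorial terminal singularities, and $K_X$ is nef and big. Let $r$ be its canonical index and $\phi_m$ the map defined by $|mK_X|$. We write
$$V=K_X^3,\qquad \chi=\chi(\mathcal O_X),\qquad R_m=H^0(X,mK_X),\qquad P_m=\dim R_m .$$
We ask from which degree on $\phi_m$ is generically finite. The earlier bounds, and the results we shall use, are as follows.

**Theorem 0.**

(i) ([8, Theorem 1]) *$\phi_m$ is generically finite for $m\ge 11$ if $r=2$, for $m\ge 2r+8$ if $3\le r\le5$, and for $m\ge 2r+6$ if $r\ge 6$.*

(ii) ([18, Theorem 1.3]) *$\phi_m$ is generically finite for $m\ge 38$.*

(iii) ([7], [6, Corollary 1.7]) *$\phi_m$ is birational for $m\ge7$ if $q(X)>0$, and for $m\ge18$ if $p_g(X)=1$.*

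(iv) ([1, Theorem 1.1]) *$V\ge 1/420$.*

(v) ([2, Theorem 1.1 and §25]) *If $V=1/420$, the canonical model of $X$ is a hypersurface $X_{46}\subset\mathbb P(4,5,6,7,23)$ or one of two rigid 3-folds, Vega and Altair. For these two, $\phi_m$ is birational for $m\ge 23$.*

Vega has $\chi=2$ and basket $\{7(1,2),2(1,3),3(1,4),(1,5),2(2,5),(3,7)\}$. Thus $r=420$, and Reid's formula gives $P_{21}=3$. No universal bound can therefore be smaller than $22$. We come within two of this value in general, and reach it outside a short interval of volumes.

**Theorem 1.** *For every minimal 3-fold of general type, $\phi_m$ is generically finite for all $m\ge 24$.*

**Theorem 2.** *Unless $\frac1{420}<V<\frac1{210}$, the map $\phi_m$ is generically finite for all $m\ge22$, and this bound is optimal. In terms of the index, $\phi_m$ is generically finite for $m\ge m(r)$, where*

*$m(r)=\max\{8,\,r+2\}$ for $r\le 20$;*

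*$m(r)=22$ for $21\le r\le 210$ and for $r=420$;*

*$m(r)=24$ otherwise.*

*The value $m(420)=22$ is optimal.*

We do not decide whether $\phi_{22}$ and $\phi_{23}$ are generically finite in the excluded interval. Both theorems rest on a criterion that involves a single plurigenus.

**Theorem 3.** *$\phi_m$ is generically finite if $m\ge20$ and $P_m\ge7$, and also if $m\ge 8$ and $P_m\ge 11$.*

Theorem 3 is proved in section 2 by restriction to surfaces and curves, in the manner of [8] and [18]. In section 3, holomorphic 2-forms are used to bound $\chi$. The idea of producing pencils from forms is due to Chen and Jiang [9]. Visible divisors, their weights, and the foliation spanned by two forms come from Bie, Du and Yu [1]. In section 4 the basket theory of Chen and Chen [4] gives $P_m\ge7$ for $m\ge24$, with two exceptions. These are treated geometrically in section 5. Theorems 1 and 2 depend on the recent preprints [1, 2]; Theorem 3 does not.

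## 2. Proof of Theorem 3

By Theorem 0(iii) we may assume $q(X)=0$ in this section. We use the Kawamata–Viehweg and Nadel vanishing theorems (see [13]), the first in the following form.

**K-V Vanishing Theorem.** *Let $N$ be a nef and big $\mathbb Q$-divisor on a smooth projective variety $Y$. If the fractional part of $N$ has simple normal crossing support, or if $\dim Y=2$, then $H^i(K_Y+\lceil N\rceil)=0$ for $i>0$.*

Let $\pi:X'\to X$ be a resolution, which we replace by a higher one whenever necessary. Put $K'=K_{X'}$ and $A=\pi^*K_X\le K'$. A *$t$-pencil* is a fibration $X'\to\mathbb P^1$, with very general fibre $F$, such that $tA-F$ is pseudo-effective. If $P_n\ge2$, there is an $n$-pencil.

For a $t$-pencil, put $L=A|_F$, and let $K_0$ be the pull-back to $F$ of the canonical divisor of its minimal model. By Kawamata's extension theorem [12, Theorem A],
$$H^0(k(K'+F))\longrightarrow H^0(kK_F)\quad\text{is surjective for }k\ge2. \tag{2.1}$$
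Taking $\frac1k$ times the moving part, for large $k$, gives a nef $\mathbb Q$-divisor $N_1\le K'+F$ with $N_1|_F\equiv K_0$.

Fix $m$, and let $\Lambda_j$ be the image of $H^0(mK'-jF)$ in $H^0(mK_F)$. Below, $C$ denotes a general fibre of a fibration of $F$. It has genus at least $2$.

**Lemma 2.1.** *Let $N$ be a nef $\mathbb Q$-divisor such that $(m-1)K'-(j+1)F-N$ is big.*

(i) *If $N|_F-C$ is pseudo-effective, then $\Lambda_j$ does not contract $C$.*

(ii) *If $N|_F-K_0-P$ is pseudo-effective for a nef $\mathbb Q$-divisor $P$, then $\dim\Lambda_j>K_0^2+K_0\cdot P$.*

*Proof.* Add $\varepsilon A$ to $N$ for a small $\varepsilon>0$. After a $\mathbb Q$-linear equivalence and further blow-ups, $N$ is nef and big, has normal crossing fractional part, and satisfies $N\le(m-1)K'-(j+1)F$. Put $M=N|_F$. By vanishing, all sections of $K_F+\lceil M\rceil$ extend to $K'+\lceil N\rceil+F\le mK'-jF$.

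In case (i), $M-C$ is big. Write $M-C=P'+B$ with $P'$ ample and $B\ge0$. By vanishing, $H^0(K_F+\lceil P'\rceil+C)$ surjects onto $H^0(K_C+\lceil P'\rceil|_C)$, which has dimension at least $g(C)\ge2$.

In case (ii), write $M=K_0+P'+B$ with $B\ge0$ and $P'\equiv P+\frac\varepsilon2L$. Vanishing and Riemann–Roch give
$$h^0(K_F+K_0+\lceil P'\rceil)=h^0(K_F+\lceil P'\rceil)+K_0^2+K_0\cdot\lceil P'\rceil>K_0^2+K_0\cdot P.\qquad\square$$

Taking $N=\frac ndA$ gives the following.

**Corollary 2.2.** *If $nL-dC$ is pseudo-effective and $t+n/d<m-1$, then $\phi_m$ does not contract $C$.*

**Proposition 2.3.** *If $X$ has a $t$-pencil and $m>3t+3$, then $\phi_m$ is generically finite.*

*Proof.* The divisor $(m-3)K'-3F$ is big. Lemma 2.1(ii) with $N=2N_1$ and $P=K_0$ gives $\dim\Lambda_0\ge3$. If $\Lambda_0$ were composed of a pencil with general curve $C$, then $mL-2C$ would be pseudo-effective, contrary to Corollary 2.2. So $\phi_m|_F$ is generically finite. With $N=N_1$ and $P=0$ we get $\Lambda_1\ne0$. Hence $mK'-F$ is effective, and $\phi_m$ separates general fibres. $\square$

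**Lemma 2.4.** *If $\dim\Lambda_0=\dim\Lambda_2=2$, then $t\ge \frac m2-2$.*

*Proof.* Let $C$ be the general curve contracted by $\Lambda_0$, and let $M_2$ be the moving part of $|mK'-2F|$. Then $M_2|_F\ge C$. If $t<\frac m2-2$, Lemma 2.1 applies to $N=N_1+\frac12M_2$ with $j=0$. Part (ii) gives $2>K_0^2+\frac12K_0\cdot C$, so $K_0^2=K_0\cdot C=1$.

The image of $C$ on the minimal model has odd, hence positive, self-intersection. By the Hodge index theorem it is numerically canonical. So $K_0-C$ is pseudo-effective, which contradicts part (i). $\square$

Theorem 3 is contained in the next statement.

**Proposition 2.5.** *Suppose that $\phi_m$ is not generically finite. If $m\ge8$, then $P_m\le10$. If $m\ge20$, then $P_m\le6$. When $m\ge20$ and $P_m=6$, the general fibre of $\phi_m$ is irreducible, and the image is the Veronese surface or one of the scrolls $S(1,3)$, $S(2,2)$.*

*Proof.* Assume that $m\ge8$ and $P_m\ge11$, or that $m\ge20$ and $P_m\ge6$. If the image were a curve, there would be an $\frac m5$-pencil, contrary to Proposition 2.3. So the moving part of $|mK'|$ is $f^*H$, where $f:X'\to S$ is a fibration onto a smooth surface, $|H|$ is free, and $H^2\ge P_m-2$. Let $x\in S$ be very general.

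*Case 1. A curve $\Gamma$ with $H\cdot\Gamma=1$ passes through $x$.* Then $\Gamma\cong\mathbb P^1$, and $\Gamma^2=0$ by the index theorem. So $\Gamma$ is a fibre of a ruling $\rho:S\to\mathbb P^1$, and
$$\rho_*\mathcal O(H)=\mathcal O(a)\oplus\mathcal O(b),\qquad 0\le a\le b,\quad a+b=P_m-2.$$
The map $\rho f$ is an $\frac mb$-pencil. Proposition 2.3 gives $b\le4$ for $m\ge8$, and $b\le3$ for $m\ge20$. For $m\ge20$, Lemma 2.4 excludes $a\ge2$, $b=3$. Only $(a,b)=(1,3)$ and $(2,2)$ remain.

*Case 2. There is no such curve.* If $H^2=4$, then $P_m=6$ and $S$ maps birationally onto a surface of minimal degree that is not a scroll. This is the Veronese surface.

Suppose $H^2\ge5$. A curve $\Gamma$ of multiplicity $\mu$ at $x$ has $\Gamma^2\ge\mu(\mu-1)$ by [10]. Hence $(H\cdot\Gamma)^2>(2\mu-1)^2$ for $\mu\ge2$, and $H\cdot\Gamma\ge2\mu$ in all cases. So $H-2e$ is nef and big on the blow-up of $x$, where $e$ is the exceptional curve.

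We obtain an effective $\Delta_1\sim_{\mathbb Q}H$ with $\operatorname{mult}_x\Delta_1\ge2$ and arbitrarily small coefficients. Counting sections gives an effective $\Delta_2\sim_{\mathbb Q}H$ with multiplicity $\mu_2>\sqrt{H^2}-\varepsilon$ at $x$. Put
$$\Delta=\tfrac{1+\varepsilon}2\Delta_1+\tfrac{1-\varepsilon}{\mu_2}\Delta_2\sim_{\mathbb Q}cH .$$
Then $\operatorname{mult}_x\Delta\ge2$, and every curve through $x$ has coefficient less than $1$. So $x$ is an isolated zero of the multiplier ideal $\mathcal J(\Delta)$. Moreover $c<1-\frac1m$, because $\frac12+\frac13<\frac78$ and $\frac12+\frac1{\sqrt5}<\frac{19}{20}$.

Write $mA\sim_{\mathbb Q}f^*H+G$ with $G\geq0$, and put $N=(m-1)A-cG$. We may assume that $G$ and the exceptional divisors have relative normal crossings over a neighbourhood of $x$. Near $C=f^{-1}(x)$ we then have $\mathcal J(\lceil N\rceil-N+f^*\Delta)=f^*\mathcal J(\Delta)$.

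Since $N-f^*\Delta\equiv(m-1-cm)A$ is nef and big, Nadel vanishing extends every section of $K'+\lceil N\rceil$ from the thickening of $C$ defined by this ideal. As $\deg\lceil N\rceil|_C>0$, these sections surject onto $H^0(K_C+\lceil N\rceil|_C)$, which has dimension at least $2$. So $\phi_m$ does not contract $C$, a contradiction. $\square$

## 3. On 3-folds with holomorphic 2-forms

In this section $p_g=q=0$, so $h^0(\Omega^2_{X'})=\chi-1$. Fix a nonzero 2-form $\omega$. Following [1, §4], call a prime divisor on $X$ *visible* if $\omega$ does not restrict to zero on it. Define the *weight* of a divisor $D$ by
$$\lambda(D)=\frac{\pi^*D\cdot[\omega\wedge\bar\omega]}{A\cdot[\omega\wedge\bar\omega]} .$$
The denominator is positive because $A$ is big. The $\pi$-exceptional divisors are uniruled, so $\omega$ vanishes on them. Hence a prime divisor has positive weight if it is visible, and weight zero otherwise. The divisor of a rational $n$-canonical form has weight $n$.

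For a smooth visible $D\subset X'$, the connecting map $H^0(K_D)\to H^1(K')$ is nonzero on $\omega|_D$. Indeed, the image pairs with $\bar\omega$ to a nonzero multiple of $\int_D\omega\wedge\bar\omega$.

**Lemma 3.1.** *If $\chi=2$ and $D\ne D'$ are visible, there is a rational 3-form $\eta_{DD'}$ with polar divisor $D+D'$.*

*Proof.* Make $D$ and $D'$ smooth and disjoint on $X'$. As $h^1(K')=1$, some pair $(c\,\omega|_D,\ c'\omega|_{D'})$ with $cc'\ne0$ is the residue of a section of $K'+D+D'$. $\square$

On the smooth locus $X^0$, a local generator $\nu$ of $K_X$ determines a vector field $v$ by $\omega=\iota_v\nu$. A *connection* assigns to each $\nu$ a rational function $\varphi$, in such a way that replacing $\nu$ by $e\nu$ replaces $\varphi$ by $(\varphi-v(e)/e)/e$. For example, a nonzero section $f\nu^n\in R_n$ gives the connection $v(f)/(nf)$. The next lemma is the classical Schwarzian construction; compare the polar squares of [1].

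**Lemma 3.2.** *Suppose that a connection is locally $c\,v(f)/f$ plus a regular function, where $c>0$ and $f$ is an equation of an effective divisor $Z$. Then $Z$ has a visible component. Moreover, there is a rational bicanonical form $h$ that agrees locally with $(v(\varphi)-\frac12\varphi^2)\nu^2$ up to regular forms. Its polar divisor is twice the sum of the visible components of $Z$.*

*Proof.* A prime divisor $\{\zeta=0\}$ is invisible exactly when $\zeta$ divides $v(\zeta)$. So $\varphi$ has poles only on the visible components of $Z$.

Suppose there are none. Let $\varphi'$ be the connection of a general member $T$ of a free system $|nK_X|$. Then $(\varphi'-\varphi)\nu$ is a global section of $K'+T$ with residue $\frac1n\omega|_T$. This contradicts the remark preceding Lemma 3.1.

When $\nu$ is replaced by $e\nu$, the form $(v(\varphi)-\frac12\varphi^2)\nu^2$ changes by the regular form $(\frac12\epsilon^2-v(\epsilon))\nu^2$, where $\epsilon=v(e)/e$. The singularities of $X$ are isolated and $\mathcal O(2K_X)$ is Cohen–Macaulay, so $H^1(X^0,2K_X)=H^1(X,2K_X)=0$. Hence $h$ exists. Along a visible component, $\varphi=c'v(\zeta)/\zeta+\cdots$ with $c'>0$, and the leading term of $h$ is $-(c'+\frac12c'^2)\,v(\zeta)^2\zeta^{-2}\nu^2\ne0$. $\square$

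**Proposition 3.3.** *If $\chi\ge3$ and $(\chi,P_3)\ne(3,1)$, then $X$ has a $6$-pencil.*

*Proof.* We may assume $P_3\le1$. Two independent forms $\omega_1,\omega_2$ give the $K_X$-valued 1-form $\alpha=\iota_{v_1}\iota_{v_2}\nu$. The section $\alpha\wedge d\alpha\in R_3$ is a quadratic function of the bivector $\omega_1\wedge\omega_2$. Either $P_3=0$, or $P_3=1$ and there are three independent forms. In both cases we can choose $\omega_1,\omega_2$ with $\alpha\wedge d\alpha=0$.

We use the theorem of Campana and Păun [3]: since $K'$ is pseudo-effective, so is the determinant of every torsion-free quotient of $\Omega^1_{X'}$.

If $\alpha=0$, then $\omega_1/\omega_2$ is a nonconstant function, so the zero divisor $Z$ of $\omega_1$ moves. Contraction with $v_1$ gives a quotient of $\Omega^1$ with determinant $K_X-Z$. Hence there is a $1$-pencil.

If $\alpha\ne0$, let $Z$ be its zero divisor. The quotient of $\Omega^1$ by the saturation of $\alpha$ has determinant $2K_X-Z$, which is therefore pseudo-effective. For a nonzero $\omega\in\langle\omega_1,\omega_2\rangle$ we have $\iota_v\alpha=0$, hence $\iota_vd\alpha=\varphi\alpha$. This $\varphi$ is a connection as in Lemma 3.2, with $c=1$, and it is linear in $\omega$.

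Thus $\omega\mapsto h$ is a homogeneous quadratic map $\mathbb C^2\to H^0(2K_X+2Z)/R_2$ with no nontrivial zero. So $h^0(2K_X+2Z)\ge2$, and we obtain a $6$-pencil. $\square$

## 4. On the plurigenera

Theorem 0(iii) and Propositions 2.3 and 3.3 show that $\phi_m$ is generically finite for all $m\ge22$ unless
$$p_g=q=0,\qquad P_2,\dots,P_6\le1,\qquad \chi\in\{1,2\}\ \text{ or }\ (\chi,P_3)=(3,1). \tag{A}$$
We assume (A) in this section. Here $r$ denotes the index of a point $Q=(b,r)$ of the basket $B$ of $X$. Put $g_j(Q)=\overline{jb}\,(r-\overline{jb})/2r$, where the bar is the residue modulo $r$. Reid's formula [16] and the Miyaoka–Reid inequality [15, 16] say that
$$P_m=\tfrac1{12}m(m-1)(2m-1)V-(2m-1)\chi+\sum_Q\sum_{j=1}^{m-1}g_j(Q)\quad(m\ge2), \tag{4.1}$$
$$\sum_Q\Bigl(r-\frac1r\Bigr)\ge24\chi. \tag{4.2}$$

We recall the canonical sequence of [4, §§2–3]. For $n\ge5$, order the points with $r\le n$ or $b=1$ by their slope $b/r$. Any other point is $iQ_1+jQ_2$ for two neighbours $Q_1,Q_2$. The basket $B^{(n)}$ arises by replacing it with $i$ copies of $Q_1$ and $j$ copies of $Q_2$. With $\chi$ and $P_2$ fixed, this replacement raises the volume by $ij/(r_1r_2r)$ and preserves $P_m$ for $m\le n+1$.

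Let $n_{b,r}$ be the multiplicities in $B^{(5)}$, and put $\sigma=\sum_{r\ge5}n_{1,r}$. Then
$$n_{1,5}+2\sum_{r\ge6}n_{1,r}=P_4+P_5+P_6-3P_2-P_3-P_7. \tag{4.3}$$
If $P_2=1$, this forces $P_5=1$ and $P_7=0$, which is absurd. So $P_2=0$, and the remaining formulas of [4] read
$$\begin{aligned}
n_{1,2}&=3\chi-3P_3+P_4-2P_5+P_6+\sigma,& n_{2,5}&=2\chi-P_3+2P_5-P_6-\sigma,\\
n_{1,3}&=2\chi+3P_3-3P_4-P_5+P_6+\sigma,& n_{1,4}&=\chi+P_3+2P_4-P_5-\sigma .
\end{aligned}$$
The volume of $B^{(5)}$ is
$$V_5=\tfrac1{60}(\chi-3P_3+P_5+2P_6-13\sigma)+\sum_{r\ge5}\frac{n_{1,r}}r .$$

Put $B'=B^{(24)}$, and let $V'\ge V$ be its volume. Note that $B=B'$ unless $B'$ contains two neighbours whose indices have sum greater than $24$. By (4.3) and $V_5>0$, the only possible points of $B'$ of slope less than $\frac15$ are $(1,6)$, $(1,7)$ and $(2,11)$. From (4.1),
$$\begin{aligned}
P_{22}&=1620V'-\chi+2P_3+2P_4+P_5+W_{22},\\
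P_{23}&=1860V'-\chi+3P_3+2P_4+P_5+W_{23},\\
P_{24}&=2100V'+2P_3+2P_4+P_5+P_6+W_{24},\\
P_{25}&=2400V'-\chi+2P_3+2P_4+2P_5+W_{25}.
\end{aligned}\tag{4.4}$$
Here $W_m=\sum_{Q\in B'}w_m(Q)$, where
$$\begin{aligned}
w_{22}&=\textstyle\sum_{j<22}g_j-8g_1-5g_2-3g_3-g_4,& w_{24}&=\textstyle\sum_{j<24}g_j-7g_1-6g_2-4g_3-2g_4-g_5,\\
w_{23}&=\textstyle\sum_{j<23}g_j-8g_1-6g_2-3g_3-g_4,& w_{25}&=\textstyle\sum_{j<25}g_j-8g_1-6g_2-4g_3-2g_4 .
\end{aligned}$$

All four $w_m$ vanish when $r\le5$. Any other point of slope greater than $\frac15$ is of one of two kinds:

- an *upper* point, $i(2,5)+j(1,2)$ or $i(2,5)+j(1,3)$;
- a *lower* point, $i(1,4)+j(1,3)$ or $i(1,4)+j(1,5)$.

The *cost* of a point is $c=10^4ij/(r_1r_2r)$, so that $\sum c=10^4(V_5-V')$. The seven points $(7,15)$, $(8,17)$, $(9,19)$, $(10,21)$, $(11,23)$, $(9,20)$, $(11,24)$ have $c>333$, $w_{24}\ge2$ and $w_{22},w_{23},w_{25}\ge3$. The table lists all other possible points with $r>5$. Costs are rounded, and $rw$ stands for $r(w_{22},w_{23},w_{24},w_{25})$.

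| $Q$ | $i,j$ | $c$ | $rw$ | $Q$ | $i,j$ | $c$ | $rw$ |
|---|---|---|---|---|---|---|---|
| (3,7) | 1,1 | 142.9 | 1, 4, 0, 2 | (2,7) | 1,1 | 119.0 | 2, 1, 0, 4 |
| (4,9) | 1,2 | 222.2 | 9, 12, 6, 12 | (3,10) | 1,2 | 166.7 | 10, 10, 0, 10 |
| (5,11) | 1,3 | 272.7 | 24, 19, 14, 16 | (4,13) | 1,3 | 192.3 | 28, 23, 5, 28 |
| (6,13) | 1,4 | 307.7 | 37, 42, 34, 37 | (5,16) | 1,4 | 208.3 | 44, 28, 12, 48 |
| (5,12) | 2,1 | 166.7 | 12, 12, 12, 0 | (6,19) | 1,5 | 219.3 | 67, 34, 20, 69 |
| (7,16) | 2,3 | 375.0 | 28, 44, 12, 32 | (7,22) | 1,6 | 227.3 | 106, 50, 38, 100 |
| (7,17) | 3,1 | 176.5 | 27, 14, 18, 6 | (3,11) | 2,1 | 151.5 | 17, 2, −2, 15 |
| (8,19) | 3,2 | 315.8 | 22, 33, 25, 15 | (5,17) | 2,3 | 294.1 | 28, 29, 13, 27 |
| (10,23) | 3,4 | 521.7 | 58, 93, 13, 51 | (7,23) | 2,5 | 362.3 | 85, 78, 2, 68 |
| (9,22) | 4,1 | 181.8 | 54, 18, 26, 14 | (4,15) | 3,1 | 166.7 | 30, 15, 0, 30 |
| (3,8) | 1,1 | 83.3 | 4, 4, 4, 0 | (5,18) | 3,2 | 277.8 | 36, 12, 6, 48 |
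| (4,11) | 1,2 | 121.2 | 18, 6, 5, 12 | (7,24) | 3,4 | 416.7 | 60, 60, 36, 48 |
| (5,14) | 1,3 | 142.9 | 30, 22, 14, 32 | (5,19) | 4,1 | 175.4 | 46, 31, −3, 40 |
| (6,17) | 1,4 | 156.9 | 41, 37, 16, 45 | (6,23) | 5,1 | 181.2 | 77, 62, 1, 57 |
| (7,20) | 1,5 | 166.7 | 60, 60, 20, 60 | (2,9) | 1,1 | 55.6 | 9, 3, −3, 3 |
| (8,23) | 1,6 | 173.9 | 96, 100, 35, 86 | (3,13) | 2,1 | 76.9 | 19, 4, 2, 19 |
| (5,13) | 2,1 | 102.6 | 8, 14, 7, 8 | (4,17) | 3,1 | 88.2 | 22, 7, 9, 37 |
| (7,19) | 2,3 | 210.5 | 40, 22, 23, 29 | (5,21) | 4,1 | 95.2 | 30, 15, 21, 60 |
| (7,18) | 3,1 | 111.1 | 18, 30, 6, 12 | (3,14) | 1,2 | 71.4 | 22, 18, 0, 2 |
| (8,21) | 3,2 | 190.5 | 18, 30, 21, 15 | (5,22) | 3,2 | 136.4 | 68, 8, −8, 38 |
| (9,23) | 4,1 | 115.9 | 41, 59, 8, 19 | (4,19)\* | 1,3 | 78.9 | 34, 32, 11, −1 |
| (1,6) | | 0 | 6, 6, 0, 0 | (5,23)\* | 2,3 | 130.4 | 72, 52, −14, 7 |
| (1,7) | | 0 | 11, 9, 0, 8 | (2,11)\* | | 30.3 | 21, 7, −7, 3 |

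By (4.3), at most one starred point occurs, and then $P_3=0$ and $P_4=P_5=P_6=1$.

**Proposition 4.1.** *If $V\ge\frac1{210}$, then $P_{22},P_{23}\ge7$.*

*Proof.* Since $W_{23}\ge0$, we have $P_{23}\ge\frac{1860}{210}-2>6$. Suppose $P_{22}\le6$. Then $\chi=2$, $P_3=P_4=P_5=0$, $W_{22}\le\frac27$ and $V'\le\frac8{1620}$. So the points with $r>5$ are one $(2,7)$ or at most two $(3,7)$. The bound on $V'$ forces $P_6=0$ and
$$B=\{4(1,2),2(3,7),2(2,5),4(1,3),2(1,4)\},$$
which violates (4.2). $\square$

**Proposition 4.2.** *If $V>\frac1{420}$, then $P_m\ge7$ for all $m\ge24$, with two exceptions. In both, $\chi=2$ and $P_m=6$:*

(I) *$m=24$ and $B=\{6(1,2),(9,23),(4,13),(1,4)\}$;*

(II) *$m=25$ and $B=\{5(1,2),(5,11),(3,8),4(1,3),(2,7),(1,5)\}$.*

*Proof.* **Step 1.** Suppose $P_{24}\le6$. The basket $B^{(5)}$ has $\chi+P_3+2P_4-P_5\le6$ points of slope at most $\frac14$. A point with $w_{24}<0$ uses $k\ge2$ of them, and has $w_{24}\ge-k/6$ if it is not starred. If a starred point occurs, there is no room for another point with $w_{24}<0$. Thus $W_{24}\ge-1$ always. It follows that $V'\le\frac1{300}$, $P_3=P_4=0$ and $P_5+P_6\le1$.

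If $P_5+P_6=1$, then $W_{24}<0$. So $\chi=2$, $P_6=1$, and the only lower point is $(3,11)$ or $(2,9)$. Every upper point has $w_{24}<\frac13$, hence equals $(3,7)$. There are at most $3-\sigma$ of them, so $10^4V'>86$, a contradiction. Therefore $P_3=\dots=P_6=0$, and we are in Case 1 below.

**Step 2.** Suppose $P_{25}\le6$, and put $d=\chi-2(P_3+P_4+P_5)$. Then $W_{25}<d+\frac27$. Hence $d\ge0$, no starred point occurs, and $V'\le\frac{6+d}{2400}\le\frac1{300}$.

If $d=0$, the table shows that all indices divide $840$. Then $840V'$ is an integer, which is impossible for $\frac1{420}<V'\le\frac1{300}$. So $d\in\{1,2\}$, $P_4=P_5=0$, and either $P_3=0$ or $\chi=3$.

**Step 3.** We go through the remaining cases, using $\frac1{420}<V'\le\frac1{300}$.

*Case 1. $P_6=P_3$.* Here $\sigma=0$, and (4.1) gives $P_9=\chi-\sum\min(i,j)$. As $P_9\ge P_3$, we get $\sum\min(i,j)\le\chi-P_3$.

If $\chi=1$, a single point would need cost at least $133.3$ and less than that of $(3,7)$. None is available.

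If $\chi=3$, we are in the situation of Step 2 with $d=1$. We need $W_{25}<\frac97$ and $304.1<\sum c<10^4\cdot\frac{13}{420}\approx309.5$. No point or pair of points satisfies this.

If $\chi=2$, then $B^{(5)}=\{6(1,2),4(2,5),4(1,3),2(1,4)\}$ and $300\le\sum c<10^4\cdot\frac{13}{420}$. The possibilities are:

| points with $r>5$ | (6,13) | (2,7), (9,22) | (4,13), (7,18) | (4,13), (9,23) | (3,8), (4,9) |
|---|---|---|---|---|---|
| $P_{24},P_{25}$ | 8, 7 | 8, 7 | 7, 8 | 6, 7 | 7, 6 |

The fourth is (I). The fifth has $B=B'$ and violates (4.2).

In Cases 2 and 3 we have $P_3=0$, $P_6=1$ and $W_{25}<\frac{16}7$. If $\chi=1$, then either $\sigma=1$ and $V'=\frac1{30}$, or $\sigma=0$ and $10^4V'>500-273-193=34$. So $\chi=2$.

*Case 2. $\sigma=1$.* Now $n_{2,5}=2$, $n_{1,4}=n_{1,5}=1$ and $466.6<\sum c<476.2$. There is at most one lower point, namely $(2,9)$, $(2,7)$, $(3,10)$ or $(4,13)$. So the upper points have total cost greater than $274$. This cost is one of $285.7$, $305.6$, $356.1$, $365.1$, $375.0$, $415.6$. The only solutions are
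$$\{(4,9),(3,8),(3,10)\},\qquad\{(5,11),(3,7),(2,9)\},\qquad\{(5,11),(3,8),(2,7)\}.$$
They have $P_{25}=7,7,6$, and the last is (II).

*Case 3. $\sigma=0$.* Now $n_{2,5}=3$, $n_{1,4}=2$ and $633.3<\sum c<10^4\cdot\frac{9}{140}\approx642.9$. The total cost of the lower points is one of
$$0,\ 119.0,\ 151.5,\ 166.7,\ 192.3,\ 238.1,\ 285.7,\ 294.1,\ 333.3 .$$

Suppose the upper points contribute less than $\frac97$ to $W_{25}$. Their cost is at least $300$, so it is $309.5$, $315.8$, $369.0$ or $428.6$. No sum lies in the required range; the sum $309.5+333.3$ gives exactly $V'=\frac1{420}$.

Suppose they contribute at least $\frac97$. Then the lower part is empty or $(2,7)$, and the upper cost exceeds $514$. So the upper part is $\{(10,23)\}$ or $\{(5,11),2(3,7)\}$. Each contributes more than $2$, so the lower part is empty and $\sum c<559$. This case does not occur.

**Step 4.** The function $\{x\}(1-\{x\})$ is even and subadditive, so $g_m+g_{m+1}\ge g_1$ (compare [5, Lemma 3.2]). With (4.1) this gives
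$$P_{m+2}-P_m\ge m(m+1)V-\chi .$$
If $\chi\le2$ and $m\ge24$, the right side exceeds $-1$, so $P_{m+2}\ge P_m$. Basket (I) has $P_{26}=9$ and basket (II) has $P_{27}=9$. This settles $\chi\le2$.

If $\chi=3$, then (4.4) and $W_{24}\ge-1$ give $P_{24}\ge8$. Hence $P_{26}\ge7$, and multiplication by a section of $3K_X$ completes the proof. $\square$

## 5. On the two exceptional baskets

**Proposition 5.1.** *In case* (I), *$\phi_{24}$ is generically finite.*

*Proof.* By (4.1), $P_{10}=P_{12}=2$ and $P_{14}=1$. Take the $10$-pencil defined by $|10K_X|$. Since $P_{14}>0$, the map $\phi_{24}$ separates its general fibres $F$.

If $|12K_X|$ cuts out a pencil of curves $C$ on $F$, then $\phi_{24}$ separates general members of this pencil. It does not contract $C$, by Corollary 2.2.

Otherwise $12K'\ge F$, so $24K'\ge2(K'+F)$. By (2.1), $\Lambda_0$ contains the bicanonical system of $F$. By Xiao's theorem [17], that system is generically finite unless $K_0^2=1$ and $p_g(F)=q(F)=0$. The latter would give $h^0(\Omega^2_{X'})=0$, contrary to $\chi=2$. $\square$

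**Proposition 5.2.** *In case* (II), *$\phi_{25}$ is generically finite.*

*Proof.* By (4.1), $V=23/9240$ and
$$P_6=1,\quad P_7=0,\quad P_8=\dots=P_{13}=1,\quad P_{14}=\dots=P_{17}=2,\quad P_{19}=3.$$
Let $s_n$ span $R_n$ when $P_n=1$. We ignore nonzero constant factors. Suppose that $\phi_{25}$ is not generically finite, and let $C$ be its general fibre. Proposition 2.5 leaves three cases. In the first two, $F$ is the inverse image of a ruling, so $\dim\Lambda_0=2$.

*Case 1. The image is $S(2,2)$.* Since $s_6R_{19}\subset R_{25}$, the map $\phi_{19}$ contracts $C$. If it does not contract $F$, then $19L-C$ is pseudo-effective. This contradicts Lemma 2.1(i) for $N=\frac12M_2+\frac{19}2A$, with $M_2$ as in L*Case 2. The image is $S(1,3)$.* Here $25K'\ge3F$. Let $N$ be nef with $24K'-F-N$ big, and put $M=N|_F$. We have
$$23K'-2F=\tfrac{19}{47}(24K'-F)+\tfrac{25}{47}(25K'-3F).$$
So Lemma 2.1(ii) applies to $N_1+\frac{19}{47}N$. It gives $K_0^2=1$ and $K_0\cdot M<\frac{47}{19}$.

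If $(M-K_0)^2>1$, then $K_0\cdot M>2$ by the index theorem, so $M-K_0$ is big. Its Zariski positive part $P$ has $P^2>1$, hence $K_0\cdot P>1$, contrary to Lemma 2.1(ii). Therefore $M^2\le2K_0\cdot M<\frac{94}{19}$.

Let $\psi(x)$ be the square root of the restricted volume of $24K'-xF$ on $F$. It is defined for $x<p$, where $p\ge\frac{72}{25}$ is the pseudo-effective threshold. The very general fibre $F$ does not lie in the augmented base loci of these divisors. So by [11] and [14, §4]:

- $\psi$ is concave;
- $\psi(1)^2$ is the supremum of the numbers $M^2$ above;
- $24^3V=3\int_0^p\psi^2\,dx$.

Thus $\psi(x)\le2.225-\beta(x-1)$ for some $\beta$. By (2.1), $\psi(-24)=24$, so $\beta\ge0.871$. Since $\psi\geq0$, we have $\beta\le1.184$. Hence
$$34.4<24^3V\le(2.225+\beta)^3/\beta<34.1,$$
a contradiction.

*Case 3. The image is the Veronese surface $\mathbb P^2$.* Call a subspace of $R_n$ *vertical* if the ratios of its elements are functions on $\mathbb P^2$. It then defines a system of plane curves without fixed part, of some degree $d$. A general pencil of lines gives a $\frac{25}2$-pencil, so $d\le2n/23$ by Corollary 2.2. Thus $d\le1$ for $n\le22$, and $d\le2$ for $n\le34$.

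The spaces $R_{14},\dots,R_{17}$ and $R_{19}$ are vertical, because they multiply into $R_{25}$. For $a=6,8,9$, a vertical subspace of $R_{25+a}$ has dimension at most $6$. So if it meets $s_aR_{25}$ nontrivially, it is contained in $s_aR_{25}$. Hence
$$R_{14}R_{19}\subset s_8R_{25},\quad R_{15}R_{19}\subset s_9R_{25},\quad R_{17}^2\subset s_9R_{25},\quad R_{15}R_{16}\subset s_6R_{25}. \tag{5.1}$$

The net of conics $s_6R_{19}$ has $d=1$, so it has a fixed line $\ell$. Let $U$ be the space of polynomials of degree at most $1$ on $\mathbb P^2\setminus\ell$, and let $\tau\in R_{25}$ correspond to $2\ell$. The first two inclusions of (5.1) give the last two of the relations
$$R_{25}=\tau U^2,\qquad s_6R_{19}=\tau U,\qquad R_{14}\subset s_6s_8U,\qquad R_{15}\subset s_6s_9U. \tag{5.2}$$
The third inclusion shows that $s_8^2s_9g^2\in R_{25}$ for a nonconstant $g\in R_{17}/s_8s_9$. So the conic of $s_8^2s_9$ is a double line. The fourth shows that $s_8^2s_9g\in R_{25}$ for a nonconstant $g\in R_{15}/s_6s_9\subset U$. So this line is $\ell$, and $\tau=s_8^2s_9$.

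We now use the 2-form. Write $[u]$ for the visible part of the divisor of $u$. Since $P_7=0$, Lemma 3.1 gives $[s_6]=kD$ with $D$ prime, and $\lambda(D)=6/k$. Lemma 3.2 gives a bicanonical form $h$ with polar divisor $2D$.

*We claim that $k=4$ or $5$.* As $s_6^2h\in R_{14}$, (5.2) gives $s_6^2s_9h^2\in R_{25}$. If $k=1$, this forces $[s_9]\ge2D$, which has weight $12>9$. So $k\ge2$ and $s_8=s_6h$.

By weight, $h$ vanishes on a visible $D'$. Put $\eta=\eta_{DD'}$. Then $s_6s_8\eta\in R_{15}$, and (5.2) gives $s_8^3\eta/s_6\in R_{19}$. Its order along $D$ is $2k-7$, so $k\ge4$. Hence $s_9=s_8\eta$ and $s_{10}=s_6h^2$. If $k\ge6$, then $s_6h^3$ and $s_6^2$ would be independent in $R_{12}$. This proves the claim.

Next we determine $[s_8]$ and $[s_9]$. A second visible zero of $h$ would give $P_9\ge2$ by Lemma 3.1. A multiple zero along $D'$ would make $s_8\eta^2$ and $s_8h$ independent in $R_{10}$. By weight, $\eta$ vanishes on a visible $D''$, which is unique because $P_{10}=1$. This zero is simple because $s_9\eta_{DD''}=s_6h^2$. Therefore
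$$[s_8]=(k-2)D+D',\qquad[s_9]=(k-3)D+D'',\qquad[\tau]=(3k-7)D+2D'+D'',$$
with $\lambda(D')=2+12/k$ and $\lambda(D'')=3+18/k$.

Since $\tau U^2\subset R_{25}$, the visible polar divisor of a function in $U$ is at most $\frac{3k-7}2D+D'$. By (5.2),
$$\text{all of }R_{14}\text{ vanishes on }D,\quad\text{and all of }R_{15}\text{ vanishes on }D''. \tag{5.3}$$

Finally, $g=s_6^2s_{13}/\tau\in U$ has order at least $7-k>0$ along $D$. So its visible polar divisor is $D'$, and its zero divisor has weight $2+12/k$. This number is less than $\lambda(D'')$ and is not a multiple of $6/k$. Hence $g$ vanishes on a fourth visible prime $D'''$, and $s_{13}$ vanishes on $D'$, $D''$ and $D'''$.

The section $u=s_{13}\eta_{D'D'''}\in R_{14}$ vanishes on $D''$, and on $D$ by (5.3). Its zero along $D''$ is simple, because $\lambda(D)+2\lambda(D'')>14$. So $u\eta_{DD''}\in R_{15}$ does not vanish on $D''$, contrary to (5.3). $\square$

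## 6. Proof of Theorems 1 and 2

**Lemma 6.1.** *If $V=\frac1{420}$, then $\phi_m$ is generically finite for all $m\ge22$.*

*Proof.* We use Theorem 0(v). On $X_{46}$, the coordinates $x,y,z,w$ of weights $4,5,6,7$ are algebraically independent. So the monomials $x^4,xyw,xz^2,y^2z$ make $\phi_{16}$ generically finite, and $P_n>0$ for all $n\ge4$. For Vega and Altair only $m=22$ remains. We use their canonical rings as given in [2, §2].

The canonical ring of Vega contains a normal domain $S$ with elements $a,u,b,c,q$ of degrees $4,10,12,14,18$. The quotient $S/(a)$ is a domain, free of finite rank over $\mathbb C[u,b,c]$, in which $q^2\equiv b^3$ modulo $u$. The ratios of $a^3u,a^2c,ub,aq\in R_{22}$ generate the functions
$$c/au,\qquad \xi=bu^3/c^3,\qquad qu/c^2 .$$
The first has a pole along $a=0$, so it suffices to show that the other two are algebraically independent modulo $a$.

If they are not, the $k$-th coefficient of the minimal polynomial of $q$ over $\mathbb C[u,b,c]$ lies in $(c^2/u)^k\,\mathbb C(\xi)$. It is then homogeneous of degree $k$ in $u,c$. So $q$ is nilpotent modulo $(a,u,c)$, contrary to $q^2\equiv b^3$.

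Altair has a prime divisor $D\in|5K|$ whose section ring contains the domain generated by $\theta,b,z,P,q$, of degrees $6,8,14,16,18$, with relations
$$P^2=zq+\tfrac14b^4-\tfrac3{44}\theta^4b,\qquad q^2=bz^2-\tfrac8{11}\theta zP-\tfrac7{11}\theta^2b^3-\tfrac4{121}\theta^6 .$$
The sections $\theta b^2,bz,\theta P$ extend to $R_{22}$. Put $b=1$, $z=x\theta$, $P=y$, and eliminate $q$. For general $x,y$ the result is a quadratic equation in $\theta^4$ with a nonzero root. So $\phi_{22}(D)$ is a surface. Since $P_{17}>0$, it lies in a hyperplane, and the image of $\phi_{22}$ has dimension $3$. $\square$

*Proof of Theorem 1.* By Theorem 0(iv) and Lemma 6.1 we may assume $V>\frac1{420}$. We may also assume (A). Proposition 4.2 and Theorem 3 leave only the cases (I) and (II), which are Propositions 5.1 and 5.2. $\square$

*Proof of Theorem 2.* Lemma 6.1 covers $V=\frac1{420}$. If $V\ge\frac1{210}$, we may assume (A), and we apply Proposition 4.1, Theorem 3 and Theorem 1. Optimality follows from $P_{21}=3$ on Vega.

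Let $r$ be the canonical index. By (4.1), $rV$ is an integer. So $V$ lies outside the excluded interval if $r\le210$ or $r=420$. Finally, for $m\ge\max\{8,r+2\}$, formulas (4.1) and (4.2), which hold without (A), give
$$P_m\ge P_m-P_{m-r}\ge\frac V2\sum_{j=m-r}^{m-1}j^2\ge\frac12\Bigl(m-\frac{r+1}2\Bigr)^2>10 .$$
Theorem 3 then applies. $\square$

## References

1. P. Bie, P. Du, Z. Yu: *The minimum canonical volume of threefolds of general type*, arXiv:2611.12786.
2. P. Bie, P. Du, Z. Yu: *The moduli of canonical threefolds of minimum volume*, arXiv:2611.18357.
3. F. Campana, M. Păun: *Foliations with positive slopes and birational stability of orbifold cotangent bundles*, Publ. Math. IHÉS **129** (2019), 1–49.
4. J. A. Chen, M. Chen: *Explicit birational geometry of threefolds of general type, I*, Ann. Sci. Éc. Norm. Supér. **43** (2010), 365–394.
5. J. A. Chen, M. Chen: *Explicit birational geometry of 3-folds of general type, II*, J. Differential Geom. **86** (2010), 237–271.
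6. J. A. Chen, M. Chen: *Explicit birational geometry of 3-folds and 4-folds of general type, III*, Compos. Math. **151** (2015), 1041–1082.
7. J. A. Chen, C. D. Hacon: *Pluricanonical systems on irregular 3-folds of general type*, Math. Z. **255** (2007), 343–355.
8. M. Chen: *On pluricanonical maps for threefolds of general type, II*, arXiv:math/9904015.
9. M. Chen, Z. Jiang: *On projective varieties of general type with many global $k$-forms*, preprint (2022).
10. L. Ein, R. Lazarsfeld: *Seshadri constants on smooth surfaces*, Astérisque **218** (1993), 177–186.
11. L. Ein, R. Lazarsfeld, M. Mustaţă, M. Nakamaye, M. Popa: *Restricted volumes and base loci of linear series*, Amer. J. Math. **131** (2009), 607–651.
12. Y. Kawamata: *On the extension problem of pluricanonical forms*, Contemp. Math. **241** (1999), 193–207.
13. R. Lazarsfeld: *Positivity in Algebraic Geometry II*, Springer, 2004.
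14. R. Lazarsfeld, M. Mustaţă: *Convex bodies associated to linear series*, Ann. Sci. Éc. Norm. Supér. **42** (2009), 783–835.
15. Y. Miyaoka: *The Chern classes and Kodaira dimension of a minimal variety*, Adv. Stud. Pure Math. **10** (1987), 449–476.
16. M. Reid: *Young person's guide to canonical singularities*, Proc. Sympos. Pure Math. **46** (1987), 345–414.
17. G. Xiao: *Finitude de l'application bicanonique des surfaces de type général*, Bull. Soc. Math. France **113** (1985), 23–51.
18. T. Zhang: *On generic finiteness of pluricanonical maps of threefolds of general type*, arXiv:2607.02066.
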